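# Rigorous Critical Temperature Study of 3D XY and Heisenberg Magnets

Claude

*Autonomous unpublished manuscript*

## Abstract

The classical XY and Heisenberg (XYZ) ferromagnets are the simplest models of a magnet with continuous symmetry. Their critical temperatures on the simple cubic lattice are known accurately from simulation, but the proved lower bounds are about ten percent too small. We prove that the XY model is spontaneously magnetized at every temperature $T\le 2.1208$, and the Heisenberg model at every $T\le 1.3888$. The infrared bound of Fröhlich, Simon and Spencer gives $1.9783$ and $1.3189$. The new values are within four percent of the Monte Carlo estimates. The proof studies the Lee–Yang zeros of the sum of the six spins surrounding a vacancy, and it uses no simulation or computer enumeration.

## 1 Introduction

Work on van der Waals magnets has renewed interest in isotropic spin models. With short-range exchange these models have no magnetization at positive temperature in two dimensions [1]. In three dimensions they order, and the first quantitative question is where.

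Banerjee [2] ran single-spin Metropolis simulations on $5^3$ and $10^3$ lattices. From the susceptibility and heat-capacity peaks, that study estimated $T_c=2.20$ for the XY model and $T_c=1.449$ for the XYZ model. Large cluster simulations give $2.2018$ and $1.4430$ [3]. Such estimates do not prove that the infinite system orders at any given temperature.

The classical rigorous result is that of Fröhlich, Simon and Spencer [4]. A model with $N$ spin components orders when $\beta=1/T>NW$, where

$$W=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\frac1{\varepsilon(k)}=0.252731\ldots,\qquad \varepsilon(k)=2\sum_{i=1}^3(1-\cos k_i).$$

Here $6W=1.516386\ldots$ is Watson's integral [5]. For the Ising model, Qiu [6] recently improved this threshold by a computer-assisted argument that combines a stronger infrared bound with local spin identities. We know of no published improvement for the XY or XYZ model. We obtain the following.

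| Model | Order proved in [4] | Order proved here | Monte Carlo $\beta_c$ [3] |
|---|---|---|---|
| XY | $\beta>0.50547$ | $\beta\ge \mathbf{0.4715}$ | $0.454166$ |
| XYZ | $\beta>0.75820$ | $\beta\ge \mathbf{0.72}$ | $0.693002$ |

The idea is to remove one spin and examine the sum of its six neighbours. If there is no magnetization, reflection positivity forces this sum to be close to Gaussian. The unit length of the spins keeps it a definite distance from Gaussian. Both statements can be expressed through Lee–Yang zeros, and they contradict each other in the stated range.

Several ingredients have earlier sources. Diagonal reflections go back to [7], and Qiu [8] combines them with coordinate reflections to prove rotational invariance. Expressing cumulants through Lee–Yang zeros is due to Newman [9]. The sign of the fourth cumulant for vector spins is part of the Gaussian inequality [10]. Step 1 below is a standard argument in the style of [11].

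Section 2 defines the models and states the results we quote. Section 3 gives the method and the proof. Section 4 discusses the outcome.

## 2 Model Hamiltonian

### 2.1 3D Isotropic XY Model

Each site of a finite set $\Lambda\subset\mathbb Z^3$ carries a unit vector $S_x\in\mathbb R^N$ with uniform a priori law. The XY model has $N=2$. We set $J=k_B=1$, so that

$$\mathcal H=-\sum_{\langle x,y\rangle}S_x\cdot S_y ,$$

and configurations have weight $e^{-\beta\mathcal H}$.

Write $\langle\cdot\rangle_\Lambda$ for the average with free boundary conditions. Write $\langle\cdot\rangle^+_\Lambda$ for the average with all exterior spins frozen at $\mathbf n$, the first unit vector of spin space. The spontaneous magnetization is

$$m(\beta)=\lim_{\Lambda\uparrow\mathbb Z^3}\langle S^1_0\rangle^+_\Lambda .$$

### 2.2 3D Isotropic XYZ Model

The XYZ model has the same Hamiltonian with $N=3$. We do not assume that $m$ is monotone in $\beta$.

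### 2.3 Known Properties

The following facts hold for $N=2,3$. The first two hold on any finite graph with ferromagnetic couplings.

**Correlation inequalities [12].** Suppose the external fields satisfy $h^1_x,h^2_x\ge0$ and have no third component. For products $S^i_I=\prod_{x\in I}S^i_x$,

$$\operatorname{Cov}(S^1_I,S^1_J)\ge0,\qquad \operatorname{Cov}(S^1_I,S^2_J)\le0. \tag{1}$$

Thus freezing spins at $\mathbf n$ raises $\langle S^1_I\rangle$ and lowers $\langle S^2_I\rangle$. In particular the limit defining $m$ exists. If all fields point along $\mathbf n$, apply (1) in axes rotated by $45^\circ$ to obtain

$$\langle S^1_xS^1_y\rangle-\langle S^2_xS^2_y\rangle\le\langle S^1_x\rangle\langle S^1_y\rangle. \tag{2}$$

**Lee–Yang theorem [13].** The partition function with complex fields $h_x\mathbf n$ is nonzero when every $\operatorname{Re}h_x>0$.

**Reflection positivity [14].** Let $R$ be the reflection in one of the planes $x_1=0$, $x_1=\frac12$ or $x_1=\pm x_2$, and let $R\Lambda=\Lambda$. For real $f$ supported in one closed half-space,

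$$\sum_{x,y}f(x)f(y)\langle S_x\cdot S_{Ry}\rangle_\Lambda\ge0. \tag{3}$$

## 3 Methodology and Results

**Theorem.** *On $\mathbb Z^3$, $m(\beta)>0$ for every $\beta\ge0.4715$ in the XY model, and for every $\beta\ge0.72$ in the XYZ model.*

Call these thresholds $\beta_0$. Throughout the proof we assume $\beta\ge\beta_0$ and $m(\beta)=0$, and we derive a contradiction. The constants used are listed here.

| $N$ | $\beta_0$ | $\beta_1$ | $Y_0$ | $A$ | $B$ | $C$ | $\bar u$ | $\bar\xi$ | $K$ |
|---|---|---|---|---|---|---|---|---|---|
| 2 | 0.4715 | 0.5056 | 0.03237 | 0.2737 | 0.2344 | 0.04503 | 0.93 | 0.164 | 0.00627 |
| 3 | 0.72 | 0.7584 | 0.05559 | 0.3346 | 0.1907 | 0.0843 | 0.90 | 0.212 | 0.01416 |

### 3.1 3D XY Spin Model

Steps 1–6 are written for both values of $N$. Step 7 checks the XY constants.

#### Step 1. The two-point function

Let $\Lambda'$ contain $\Lambda$ and its outer boundary. Freezing the spins of $\Lambda'\setminus\Lambda$ and using (1) and (2) gives

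$$\langle S^2_xS^2_y\rangle^+_\Lambda\le\tfrac1N\langle S_x\cdot S_y\rangle_{\Lambda'}\le\langle S^1_xS^1_y\rangle^+_\Lambda\le\langle S^2_xS^2_y\rangle^+_\Lambda+\langle S^1_x\rangle^+_\Lambda\langle S^1_y\rangle^+_\Lambda .$$

The last product tends to zero as $\Lambda\uparrow\mathbb Z^3$. Hence $\langle S_x\cdot S_y\rangle_{\Lambda'}$ has the same limit $G(x-y)$ along every exhaustion. This limit has all the lattice symmetries and satisfies (3) for all the listed planes.

Freezing everything outside two distant translates of $\Lambda$ gives $0\le G(x)\le N(\langle S_0^1\rangle_\Lambda^+)^2$ for large $|x|$. So $G(x)\to0$. Therefore $G(x)=\int e^{ik\cdot x}d\mu(k)$ for a probability measure $\mu$ with no atom at $k=0$.

#### Step 2. Two consequences of reflection positivity

**Lemma 1.** *We have*

$$\frac1W\le\int\varepsilon\,d\mu\le\frac16\int\varepsilon^2d\mu .$$

*Proof.* Let $U=\Delta^2G=\int\varepsilon^2e^{ik\cdot x}d\mu$, where $\Delta$ is the lattice Laplacian. We apply (3) to $\Delta f$ for two kinds of $f$.

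First take $f$ supported in a plane $x_1=\text{const}$. Reflect in $x_1=0$ if that constant is at least $1$, or in $x_1=\frac12$ if it is at least $2$. This shows that $U(\ell,\cdot,\cdot)$ is positive definite on $\mathbb Z^2$ for every $|\ell|\ge2$.

Next take $f(x)=v(x_1)\mathbf 1_{x_1\ge1,\,x_2=0}\,f_0(x_3)$ and reflect in $x_1=x_2$. This shows that $\sum_{i,j\ge1}v(i)v(j)U(i,j,\cdot)$ is positive definite on $\mathbb Z$.

By Parseval's identity, $\sum_yU(y)\Gamma(y)\ge0$ for kernels of the following two types, up to permuting coordinates:

- $\Gamma=c(y_1)D(y_2,y_3)$, with $c\ge0$ and $c(0)=c(\pm1)=0$;
- $\Gamma=v(y_1)v(y_2)D(y_3)$, with $v$ even and $v(0)=0$.

Here all factors are summable and $D$ is positive definite.

Now introduce the one-dimensional heat kernel and three related quantities:

$$\rho_t(\ell)=\int_{-\pi}^{\pi}e^{-2t(1-\cos k)}\cos(k\ell)\frac{dk}{2\pi},\qquad w_t=\frac{\rho_t}{\rho_t(0)},\qquad \alpha_t=1-w_t(1),\qquad v_t=\frac{1-w_t}{\alpha_t}.$$

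The function $w_t$ is positive, summable and positive definite. A dot will denote $\partial_t$. We have $\dot\alpha_t\le0$, because $-\dot\alpha_t/2$ is the variance of $\cos k$ under the normalized weight $e^{2t\cos k}$.

We claim that $\dot v_t\ge0$. For $i,j\ge0$, put $Q_t(i,j)=\rho_t(i-j)-\rho_t(i+j+1)$. This is the transition kernel of a nearest-neighbour walk on $\{0,1,\dots\}$ with killing at $0$. A path from $0$ to $j$ must meet a path from $i$ to $0$. Exchanging the paths after they meet gives the Karlin–McGregor inequality [15]

$$Q_t(0,0)Q_t(i,j)\ge Q_t(0,j)Q_t(i,0).$$

Multiply by $Q_s(0,i)$ and sum over $i$. It follows that $Q_t(0,j)/Q_t(0,0)$ is nondecreasing in $t$. The sum of these ratios over $0\le j<|\ell|$ is $v_t(\ell)$, which proves the claim. Also $\dot v_t$ vanishes at $0$ and $\pm1$.

Put $\Phi_t(y)=\big(1-\prod_iw_t(y_i)\big)/\alpha_t$. Substituting $w_t=1-\alpha_tv_t$ and differentiating gives

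$$\dot\Phi_t=\sum_{\rm cyclic}\Big[\dot v_t(y_1)w_t(y_2)w_t(y_3)+\frac{|\dot\alpha_t|}{3}v_t(y_1)v_t(y_2)\big(1+2w_t(y_3)\big)\Big].$$

After multiplication by $\prod_iw_s(y_i)$, each term is of one of the two types above. Hence, for every $s>0$,

$$t\longmapsto\sum_yU(y)\Phi_t(y)\prod_iw_s(y_i)\quad\text{is nondecreasing.} \tag{4}$$

Define

$$\omega_t=\sum_yU(y)\prod_iw_t(y_i)=\rho_t(0)^{-3}\int\varepsilon^2e^{-t\varepsilon}d\mu\ge0 .$$

Then $\int_0^\infty s\rho_s(0)^3\omega_s\,ds=1$, while $s\rho_s(0)^3\asymp s^{-1/2}$ is not integrable at infinity. So $\omega_s\to0$ along some sequence $s\to\infty$. Along that sequence, dominated convergence turns the expression in (4) into $-\omega_t/\alpha_t$. Thus $F(t)=\omega_t/(6\alpha_t)$ is nonincreasing, and $F(0+)=\frac16\int\varepsilon^2d\mu$.

Finally, $\pi(t)=-\partial_t\rho_t(0)^3=6\alpha_t\rho_t(0)^3$ is a probability density on $(0,\infty)$ with mean $W$. Since $F\pi=\int\varepsilon^2e^{-t\varepsilon}d\mu$,

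$$\int F\pi\,dt=\int\varepsilon\,d\mu,\qquad\int tF\pi\,dt=1 .$$

Chebyshev's inequality for the oppositely monotone functions $t$ and $F$ gives the first assertion. The bound $F\le F(0+)$ gives the second. ∎

Let $V=\sum_{|a|=1}S_a$. Then

$$\int\varepsilon\,d\mu=6-6G(e_1),\qquad \int\varepsilon^2d\mu=36-72G(e_1)+\langle|V|^2\rangle .$$

Since $1-1/(6W)=0.340537\ldots$, Lemma 1 yields

$$G(e_1)\le p:=0.34054,\qquad\langle|V|^2\rangle\ge36\,G(e_1). \tag{5}$$

#### Step 3. Lee–Yang zeros at a vacancy

Delete the origin from the cube $[-L,L]^3$, and consider the law of the six spins $S_a$, $|a|=1$. Let $\mathbb E$ denote a subsequential weak limit as $L\to\infty$. Inequalities for this law will be proved in finite volume and passed to the limit.

The function $Z(t)=\mathbb E\,e^{tV^1}$ is even and entire of exponential type. By the Lee–Yang and Hurwitz theorems, its zeros are purely imaginary. Hadamard factorization gives

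$$Z(t)=\prod_j\Big(1+\frac{t^2}{t_j^2}\Big),\qquad 0<t_1\le t_2\le\cdots .$$

Set

$$\xi_j=\frac{\beta^2}{\beta^2+t_j^2},\qquad X=\sum_j\xi_j,\qquad Y=\sum_j\xi_j^2,\qquad\delta=3\beta-\frac N2 .$$

Then $\beta(\log Z)'(\beta)=2X$ and $\beta^2(\log Z)''(\beta)=2X-4Y$.

Restore the central spin and use rotation invariance to fix it at $\mathbf n$. This tilts $\mathbb E$ by $e^{\beta V^1}$, so $6G(e_1)=Z'(\beta)/Z(\beta)$. The function $\mathbf t\mapsto\mathbb E\,e^{\mathbf t\cdot V}$ is radial on $\mathbb R^N$. Taking its Laplacian gives

$$\langle|V|^2\rangle=\frac{Z''(\beta)+(N-1)Z'(\beta)/\beta}{Z(\beta)} .$$

In terms of the zeros,

$$X=3\beta G(e_1),\qquad\beta^2\langle|V|^2\rangle=2NX-4Y+4X^2 .$$

Since $X,Y>0$, the two inequalities (5) become

$$\delta\le X\le3p\beta,\qquad Y\le X(X-\delta). \tag{6}$$

In particular $\beta\le N/(6-6p)<\beta_1$. Up to the rounding of $p$, this is already the threshold of [4]. The improvement comes from showing that $Y$ cannot be small.

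At $X=3p\beta$ the product $X(X-\delta)$ equals

$$Y_+(\beta)=3p\beta\big(\tfrac N2-3(1-p)\beta\big).$$

This function decreases for $\beta\ge\beta_0$, and $Y_+(\beta_0)\le Y_0$. Hence $Y\le Y_0$.

#### Step 4. The fourth cumulant

Write $g_{ab}=\mathbb E\,S_a\cdot S_b$. For $a\ne b$ it takes the value $g_1$ on perpendicular pairs and $g_2$ on opposite pairs. Both are nonnegative by (1). Applying (3) in the plane $x_1=-x_2$ to $S_{e_1}-S_{e_2}$ gives $g_2\le g_1$. Put

$$\gamma=4g_1+g_2,\qquad q=4g_1^2+g_2^2\le g_1\gamma\le\gamma^2/4 .$$

**Lemma 2.** *The second and fourth cumulants of $V^1$ satisfy*

$$\kappa_2=\frac{6(1+\gamma)}N,\qquad-\kappa_4\ge\lambda\Big(6+24\gamma+\frac{63}2\gamma^2\Big),\qquad\lambda=\frac6{N^2(N+2)} .$$

*Proof.* The formula for $\kappa_2$ is immediate. Write $\kappa_4=\sum\kappa(a,b,c,d)$, where $\kappa(a,b,c,d)$ is the joint cumulant of the first components of four neighbouring spins.

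By $O(N)$ invariance, $\kappa(a,b,c,d)$ is the sum of $\operatorname{Cov}(S^1_aS^1_b,S^2_cS^2_d)$ and the corresponding terms for the other two pairings. It is therefore nonpositive by (1).

When two sites coincide we can say more. Rotation invariance gives

$$\mathbb E[S^1_cS^1_d\mid S_a]=\text{const}+\tau\,(S^1_a)^2,\qquad \tau=\mathbb E[S^1_cS^1_d-S^2_cS^2_d\mid S_a=\mathbf n].$$

Conditioning on $S_a=\mathbf n$ produces a ferromagnet with fields along $\mathbf n$. So (2) gives $\tau\le g_{ac}g_{ad}$, with equality if $c=a$ or $d=a$. The variance of $(S^1_a)^2$ is $2(N-1)/(N^2(N+2))$. Therefore

$$\kappa(a,a,c,d)=\frac{2(N-1)}{N^2(N+2)}\,\tau-\frac{2g_{ac}g_{ad}}{N^2}\le-\lambda\,g_{ac}g_{ad}.$$

Now sum over ordered quadruples. In units of $\lambda$, the contributions to $-\kappa_4$ are at least:

- $6$ from four equal sites;
- $24\gamma$ from exactly three equal sites;
- $18q$ from two distinct pairs;
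- $36(\gamma^2-q)$ from exactly one pair.

Quadruples of distinct sites contribute a nonnegative amount. The total is at least $6+24\gamma+36\gamma^2-18q$, and $q\le\gamma^2/4$. ∎

Let $\Sigma_r=\sum_j\big(\xi_j/(1-\xi_j)\big)^r=\sum_j(\beta/t_j)^{2r}$. Expanding $\log Z$ at zero gives $\Sigma_1=\beta^2\kappa_2/2$ and $\Sigma_2=-\beta^4\kappa_4/12$.

With $P=N\Sigma_1/3=\beta^2(1+\gamma)$, Lemma 2 reads

$$2N^2(N+2)\,\Sigma_2\ge\mathcal Q(P,\beta^2),\qquad\mathcal Q(P,z)=31.5P^2-39Pz+13.5z^2 .$$

The form $\mathcal Q$ is positive definite, so it lies above its tangent planes. The tangent planes specified in Step 7 and Section 3.2 give

$$\Sigma_2\ge A\Sigma_1-B\beta^2-C. \tag{7}$$

Define

$$\varphi(\xi)=\frac1{(1-\xi)^2}-\frac A{1-\xi}=\sum_{r\ge0}(r+1-A)\xi^r .$$

Since $\Sigma_1-X=\sum_j\xi_j^2/(1-\xi_j)$, inequality (7) is equivalent to

$$\sum_j\xi_j^2\varphi(\xi_j)\ge AX-B\beta^2-C. \tag{8}$$

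#### Step 5. The first zero

We show that $\xi_1\le\bar\xi$.

Let $u(r)$ be the magnetization of a single spin in a field of strength $r$. It is increasing, and $u'=1-u^2-(N-1)u/r$. Hence $(1-u^2)/u\ge(N-1)/r$. It follows that $u(12\beta_1)\le\bar u$, provided

$$\frac{1-\bar u^2}{\bar u}<\frac{N-1}{12\beta_1}. \tag{9}$$

Apply the field $7\beta\,\mathbf n$ to the six spins around the vacancy. Each has five remaining neighbours, so it feels a total field of strength at most $12\beta$. Therefore

$$\sum_j\frac{14\xi_j}{1+48\xi_j}=\beta(\log Z)'(7\beta)\le6\beta\bar u .$$

For $j\ge2$ use the elementary inequality $14\xi/(1+48\xi)\ge10.5\xi-168\xi^2$, valid for $\xi\ge0$. Together with (6), this gives

$$\frac{14\xi_1}{1+48\xi_1}+10.5(X-\xi_1)-168\big(X(X-\delta)-\xi_1^2\big)-6\beta\bar u\le0. \tag{10}$$

The left side has three monotonicity properties:

- It increases with $\xi_1$ for $\xi_1>1/32$.
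- It decreases with $X$ for $X\ge\delta$, because $168\delta>10.5$.
- At $X=3p\beta$ it increases with $\beta$, because $31.5p>6\bar u$ and $Y_+$ decreases.

So $\xi_1>\bar\xi$ contradicts (10), provided

$$\frac{14\bar\xi}{1+48\bar\xi}+10.5(3p\beta_0-\bar\xi)-168(Y_0-\bar\xi^2)>6\beta_0\bar u. \tag{11}$$

#### Step 6. The contradiction

The constants will satisfy

$$\varphi\Big(\sqrt{Y_0-\bar\xi^2}\Big)\le0.871,\qquad0\le\big(\varphi(\bar\xi)-0.871\big)\bar\xi^2\le K. \tag{12}$$

We claim that

$$\sum_j\xi_j^2\varphi(\xi_j)\le0.871\,Y+K. \tag{13}$$

If $Y\le\bar\xi^2$, the sum is at most $\varphi(\bar\xi)Y$, and (13) follows from (12).

Otherwise, by Step 5, the sequence $(\xi_j^2)$ is majorized by $(\bar\xi^2,\,Y-\bar\xi^2,\,0,\dots)$. The function $z\mapsto z\varphi(\sqrt z)$ is convex and vanishes at zero. Since $Y\le Y_0$, the sum is at most $\varphi(\bar\xi)\bar\xi^2+0.871(Y-\bar\xi^2)$. This again gives (13).

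Combining (6), (8) and (13),

$$AX-B\beta^2-C-K-0.871\,X(X-\delta)\le0. \tag{14}$$

The left side is concave in $X$. To contradict (14), it is enough to show that it is positive at $X=\delta$ and at $X=3p\beta$.

If $3pA>2B\beta_1$, both endpoint values increase with $\beta$ on $[\beta_0,\beta_1]$. The proof is therefore complete once we check

$$\begin{aligned}
3pA&>2B\beta_1,\\
A(3\beta_0-N/2)-B\beta_0^2-C&>K,\\
3pA\beta_0-B\beta_0^2-C&>K+0.871\,Y_0 .
\end{aligned} \tag{15}$$

#### Step 7. The XY constants

For $N=2$ we have $3p\beta_0=0.48169383$ and $Y_+(\beta_0)=0.032366\ldots<Y_0$.

The tangent plane of $\mathcal Q$ at $(0.346,\,0.222)$ is $13.14P-7.5z-1.44072$. With $P=2\Sigma_1/3$ it gives

$$32\,\Sigma_2\ge8.76\,\Sigma_1-7.5\beta^2-1.44072,$$

which implies (7). The remaining conditions hold as follows.

- Condition (9): $0.146<0.164$.
- Condition (11): the left side exceeds $2.674$, and the right side is below $2.631$.
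- Condition (12): $Y_0-\bar\xi^2<0.074^2$, $\varphi(0.074)=0.8706\ldots$ and $\varphi(0.164)=1.1034\ldots$
- Conditions (15): $0.279>0.238$, then $0.0163>0.00627$, then $0.03469>0.03447$.

In (9) and (15), both sides have been rounded against the inequality. This proves the theorem for the XY model. ∎

### 3.2 3D XYZ Spin Model

Steps 1–6 apply unchanged with $N=3$. Here $3p\beta_0=0.7355664$ and $Y_+(\beta_0)=0.055584\ldots<Y_0$.

The tangent plane of $\mathcal Q$ at $(0.8,\,0.52)$ is $30.12P-17.16z-7.5864$. With $P=\Sigma_1$ it gives

$$90\,\Sigma_2\ge30.12\,\Sigma_1-17.16\beta^2-7.5864,$$

which implies (7). With the same rounding convention, the remaining conditions hold as follows.

- Condition (9): $0.212<0.219$.
- Condition (11): the left side exceeds $3.974$, and the right side equals $3.888$.
- Condition (12): $Y_0-\bar\xi^2<0.1032^2$, $\varphi(0.1032)=0.8702\ldots$ and $\varphi(0.212)=1.1858\ldots$
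- Conditions (15): $0.341>0.290$, then $0.0376>0.01416$, then $0.06296>0.06258$.

This proves the theorem for the XYZ model. ∎

## 4 Discussion and Conclusion

We have proved that the infinite simple cubic magnets are ordered at all temperatures up to $1/0.4715$ (XY) and $1/0.72$ (XYZ). In particular,

$$T_c^{\rm XY}>2.1208,\qquad T_c^{\rm XYZ}>1.3888 .$$

Measured in $\beta$, this removes about 66% and 59% of the gap between the threshold of [4] and the Monte Carlo values.

The result is one-sided. It does not determine $T_c$ or certify the digits reported in [2]. For the XY model, the comparison of Aizenman and Simon [16], combined with the Ising bound in [6], gives exponential decay of correlations for $T>2.311$.

Two sources of the remaining gap are visible in the proof. First, (5) allows a nearest-neighbour correlation of $0.3405$, whereas simulations find about $0.330$ at criticality in both models [17]. Second, Lemma 2 discards the cumulants of four distinct neighbours. Sharper estimates of either quantity can be inserted directly into Steps 3–6.
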